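\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\kat}{\mathcal{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\hi}{{\hat\imath}}
\newcommand{\hj}{{\hat\jmath}}

\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{pf}{\noindent Proof:}{\hfill$\Box$\par\medskip}

\title{A Short Construction of\\ Weak Quasi Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H\"aring's theorem that a rational semisimple rigid braided tensor category is equivalent to the category of modules over a quasitriangular weak quasi Hopf algebra. The algebra and its coproduct are written down from the fusion rules, in such a way that transposition of matrices is an antipode. Schur's lemma supplies the remaining data. The proof works over any field.
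\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The fusion rules of a rational tensor category often have no solution in positive integer dimensions. Mack and Schomerus \cite{MS} therefore weakened Drinfeld's quasi Hopf algebras \cite{Dr} by allowing $\Delta(1)\neq1\otimes1$. H\"aring \cite{Ha} proved that the resulting algebras realize all rational semisimple rigid braided tensor categories. This note gives a simpler proof of his result (theorem \ref{main}).

The proof in \cite{Ha} builds a functor to vector spaces with noninvertible tensor structure and extends Majid's reconstruction \cite{Ma} to such functors. Its longest step extracts the antipode from the duality of the category. The recent account \cite{CGP} follows the same route. A second route is older. For the sectors of a rational quantum field theory Schomerus \cite{Sch} first constructs an algebra with coproduct and antipode from the fusion rules, by means of Clebsch--Gordan maps, and adds the associator and the $R$ matrix afterwards. Fuchs, Ganchev and Vecserny\'es \cite{FGV} translate the axioms of such $\ast$-algebras into polynomial equations, and they note that the antipode can be normalized to a transposition. We borrow the order of the construction from \cite{Sch} and the form of the antipode from \cite{FGV}.

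Our argument has two steps. In the first we split the $n\times n$ matrices into scalars and traceless matrices. We place the trivial summand of a fusion product on the scalars, and the other summands anywhere in the traceless part. This defines a coproduct for which transposition is an antipode (lemma \ref{construction}). In the second step we observe that the new tensor product agrees with the given one on irreducible objects, so that the two are naturally isomorphic. The remaining axioms are then the commutative diagrams of the given category, moved along an isomorphism.

Thus the antipode does not have to be reconstructed, and Drinfeld's elements $\alpha,\beta$ are lists of scalars. We need neither the weak tensor functors and duality isomorphisms of the first route, nor the unitarity, Clebsch--Gordan coefficients and polynomial equations of the second. We also find that $\alpha$ and $\beta$ are invertible. The definition in \cite{Ha} asks for this, but reconstruction from an arbitrary functor does not ensure it (remark \ref{limits}).

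The proof is complete with theorem \ref{main}. What follows it treats ribbon and $C^\ast$ structures and reconstruction from a prescribed functor.

\section{Categories and Algebras}

\subsection{Definitions}

Categories and functors are linear over a field $\KK$, and modules are finite dimensional. Let $\kat$ be a rigid braided tensor category with braiding $\Psi$ and duality morphisms $\ev_X:X^\ast\otimes X\to1$, $\coev_X:1\to X\otimes X^\ast$. Every tensor category is tensor equivalent to a strict one \cite{ML}, so we take $\kat$ to be strict.

Except in section \ref{given} we assume that $\kat$ is {\bf rational} and {\bf semisimple}: there are objects $X_0=1,X_1,\dots,X_r$ with $\Mor(X_i,X_j)=\delta_{ij}\KK$, and every object is a finite direct sum of copies of them. The {\bf fusion rules} are the multiplicities in $X_i\otimes X_j\cong\bigoplus_lN_{ij}^lX_l$.

Since $\End(X_i^\ast)=\KK$, we may take $X_i^\ast=X_\hi$ for an index $\hi$. Duality gives $\Mor(1,X_i\otimes X_j)\cong\Mor(X_i^\ast,X_j)$ and $\Mor(X_i\otimes X_j,1)\cong\Mor(X_i,X_j^\ast)$. Hence
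\begin{equation}\label{once}
N_{ij}^0=\delta_{\hi,j}=\delta_{i,\hj},
\end{equation}
and $i\mapsto\hi$ is an involution fixing $0$.

We use Schur's lemma in the following standard form.

\begin{lemma}\label{schur}
Let $A,B$ be functors from $\kat^m$ to a linear category, linear in each variable. Every family of morphisms $A(X_{i_1},\dots,X_{i_m})\to B(X_{i_1},\dots,X_{i_m})$ extends to exactly one natural transformation $A\to B$. A family of isomorphisms extends to an isomorphism.
\end{lemma}
\begin{pf}
Let $m=1$ and call the family $\eta_i$. Decompose $Y$ into summands $X_{i_a}$ with inclusions $q_a$ and projections $p_a$. Naturality forces $\eta_Y=\sum_aB(q_a)\eta_{i_a}A(p_a)$. This formula is natural, because the components $p'_{a'}fq_a$ of a morphism $f:Y\to Y'$ are scalars and vanish between different $X_i$. For $m>1$ decompose each variable. For the last claim extend the inverse family and use uniqueness.
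\end{pf}

\subsection{Weak quasi Hopf algebras}\label{wqh}

Let $H$ be a unital algebra, $\epsilon:H\to\KK$ a unital homomorphism, and $\Delta:H\to H\otimes H$ a homomorphism, not necessarily unital, with
\begin{equation}\label{counit}
(\epsilon\otimes\id)\Delta=\id=(\id\otimes\epsilon)\Delta .
\end{equation}
For modules $M,N$ let $H$ act on $M\otimes N$ through $\Delta$. The image of $\Delta(1)$ is a module, written $M\boxtimes N$. Its complement is the {\bf null space} $\ker\Delta(1)$, on which $H$ acts by zero. In the same way any bracketed $\boxtimes$-product is a summand of the ordinary tensor product, complemented by the null space of the corresponding iterated coproduct. The module $\KK$ defined by $\epsilon$ satisfies $\KK\boxtimes M=M=M\boxtimes\KK$.

An {\bf equivalence} $x:f\to g$ between homomorphisms $f,g:H\to H^{\otimes m}$ consists of elements $x,x^{-1}\in H^{\otimes m}$ with
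\[
xf(h)=g(h)x,\qquad x^{-1}x=f(1),\qquad xx^{-1}=g(1),
\]
and with $x=xf(1)$, $x^{-1}=x^{-1}g(1)$.

We write $\tau$ for the flip. Sums are suppressed in $\Delta(h)=h^{(1)}\otimes h^{(2)}$, $\phi=\phi^1\otimes\phi^2\otimes\phi^3$ and $\phi^{-1}=\bar\phi^1\otimes\bar\phi^2\otimes\bar\phi^3$. The element $\phi_{312}$ has $\phi^1,\phi^2,\phi^3$ in positions $3,1,2$, and so on.

\begin{de}
A {\bf quasitriangular weak quasi Hopf algebra} is a triple $(H,\Delta,\epsilon)$ as above with equivalences
\begin{equation}\label{equiv}
\phi:(\id\otimes\Delta)\Delta\to(\Delta\otimes\id)\Delta,\qquad R:\Delta\to\tau\Delta,
\end{equation}
an antiautomorphism $S$ and invertible elements $\alpha,\beta\in H$, such that
\begin{gather}
(\epsilon\otimes\id\otimes\id)(\phi)=(\id\otimes\epsilon\otimes\id)(\phi)=(\id\otimes\id\otimes\epsilon)(\phi)=\Delta(1),\label{unit}\\
(\Delta\otimes\id\otimes\id)(\phi)\,(\id\otimes\id\otimes\Delta)(\phi)=\phi_{123}\,(\id\otimes\Delta\otimes\id)(\phi)\,\phi_{234},\label{pent}\\
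(\Delta\otimes\id)(R)=\phi^{-1}_{312}R_{13}\phi_{132}R_{23}\phi^{-1},\label{hexa}\\
(\id\otimes\Delta)(R)=\phi_{231}R_{13}\phi^{-1}_{213}R_{12}\phi,\label{hexb}\\
S(h^{(1)})\alpha h^{(2)}=\epsilon(h)\alpha,\qquad h^{(1)}\beta S(h^{(2)})=\epsilon(h)\beta,\label{anti}\\
\bar\phi^1\beta S(\bar\phi^2)\alpha\bar\phi^3=1,\qquad S(\phi^1)\alpha\phi^2\beta S(\phi^3)=1.\label{zig}
\end{gather}
\end{de}

The category $\Rep(H)$ of modules is then a rigid braided tensor category with product $\boxtimes$, associator $\phi$ and braiding $\tau R$. Equations (\ref{pent})--(\ref{hexb}) are its pentagon and hexagons, with each edge written as an element.

The last two axioms have an equally direct meaning. On any $\KK^d$ put
\[
b(w\otimes v):=w^Tv,\qquad t:=\sum_a e_a\otimes e_a .
\]
If $\KK^d\otimes\KK^d$ is viewed as the space of matrices, $b$ is the trace and $t$ is the unit matrix.

\begin{lemma}\label{matrix}
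Let $M,M'$ be modules with underlying space $\KK^d$, such that the matrix of $S(h)$ on $M$ is the transpose of the matrix of $h$ on $M'$. Put $e:=b(1\otimes\alpha):M'\otimes M\to\KK$ and $u:=(\beta\otimes1)t\in M\otimes M'$. Then {\rm(\ref{anti})} holds on $M$ if and only if $e$ and $u$ are invariant:
\[
e\Delta(h)=\epsilon(h)e,\qquad\Delta(h)u=\epsilon(h)u .
\]
Likewise {\rm(\ref{zig})} holds on $M$ if and only if they satisfy the duality equations
\[
(\id\otimes e)\phi^{-1}(u\otimes\id)=\id_M,\qquad(e\otimes\id)\phi(\id\otimes u)=\id_{M'}.
\]
\end{lemma}
\begin{pf}
The four equivalences follow, in this order, from four identities for matrices $A,B,C$:
\begin{gather*}
b(A\otimes B)=b(1\otimes A^TB),\qquad(A\otimes B)t=(AB^T\otimes1)t,\\
(\id\otimes b)(A\otimes B\otimes C)(t\otimes v)=AB^TCv,\\
(b\otimes\id)(A\otimes B\otimes C)(w\otimes t)=(A^TBC^T)^Tw .
\end{gather*}
\end{pf}

\subsection{Construction of coproduct and antipode}

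Choose an integer $n$ which is nonzero in $\KK$ and satisfies $n\geq\sum_lN_{ij}^l$ for all $i,j$. (A constant dimension of this size is among the choices listed in \cite{Ha}.) Put $V_0:=\KK$ and $V_i:=\KK^n$ for $i\neq0$, and define
\[
H:=\prod_{i=0}^r\End(V_i),\qquad\epsilon(h):=h_0,\qquad S(h)_i:=(h_\hi)^T .
\]
The $V_i$ are the irreducible $H$-modules, and $S$ is an antiautomorphism with $S^2=\id$.

\begin{lemma}\label{construction}
There is a homomorphism $\Delta:H\to H\otimes H$ satisfying {\rm(\ref{counit})} such that $V_i\boxtimes V_j\cong\bigoplus_lN_{ij}^lV_l$ for all $i,j$, and such that $t$ and $b$ are invariant on every $V_i\otimes V_\hi$.
\end{lemma}
\begin{pf}
As $H\otimes H=\prod_{i,j}\End(V_i\otimes V_j)$, we must give an action of $H$, not necessarily unital, on each $V_i\otimes V_j$. If $i$ or $j$ is $0$, take the given action on the other factor. This ensures (\ref{counit}) and settles these cases.

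Let $i,j\neq0$. The module $\bigoplus_lN_{ij}^lV_l$ has at most $n$ summands, each of dimension at most $n$. Add a space with zero action to reach dimension $n^2$, and identify the result $W$ linearly with $V_i\otimes V_j$. For $j\neq\hi$ any identification will do. For $j=\hi$ we have $W=V_0\oplus W'$ by (\ref{once}), and
\[
V_i\otimes V_\hi=\KK t\oplus\ker b
\]
because $b(t)=n\neq0$. Identify $V_0$ with $\KK t$ and $W'$ with $\ker b$. Then $h$ multiplies $t$ by $\epsilon(h)$ and preserves $\ker b$, so $t$ and $b$ are invariant.
\end{pf}

\section{Reconstruction Theorems}

It remains to move the associator and the braiding from $\kat$ to $H$. The principle that coherence diagrams turn into identities in $H^{\otimes m}$ goes back to Drinfeld \cite{Dr} and Majid \cite{Ma}; see also \cite[Chapter 5]{EGNO}. We prove the version we need. It involves only isomorphisms, and it does not use semisimplicity.

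\begin{lemma}\label{transport}
Let $(H,\Delta,\epsilon)$ satisfy {\rm(\ref{counit})}. Let $G:\kat\to\Rep(H)$ be a functor with $G(1)=\KK$, and let $J_{X,Y}:GX\boxtimes GY\to G(X\otimes Y)$ be a natural isomorphism which is the identity if $X$ or $Y$ is $1$. Assume:
\begin{itemize}
\item[\rm(N)] Every linear operator on $GY_1\otimes\dots\otimes GY_m$ that is natural in $Y_1,\dots,Y_m$ is the action of a unique element of $H^{\otimes m}$.
\end{itemize}
Then there are $\phi$ and $R$ which satisfy {\rm(\ref{equiv})--(\ref{hexb})} and make $(G,J)$ a braided tensor functor.
\end{lemma}
\begin{pf}
Repeated use of $J$ identifies each bracketed $\boxtimes$-product of $GY_1,\dots,GY_m$ with $G(Y_1\otimes\dots\otimes Y_m)$. In this way $G(\id_{X\otimes Y\otimes Z})$ and $G(\Psi_{X,Y})$ become natural module isomorphisms
\[
GX\boxtimes(GY\boxtimes GZ)\to(GX\boxtimes GY)\boxtimes GZ,\qquad GX\boxtimes GY\to GY\boxtimes GX .
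\]
Extend them and their inverses by zero on the null spaces. By (N) the extensions have the form $\phi$, $\tau R$, $\phi^{-1}$, $R^{-1}\tau$. They are $H$-linear and mutually inverse on the $\boxtimes$-products, which is (\ref{equiv}). If one of $X,Y,Z$ is $1$, the first isomorphism is the identity, which is (\ref{unit}).

By (\ref{equiv}), $\phi$ and $\tau R$ give such isomorphisms for arbitrary modules. These commute with module maps in each argument, in particular with $J$. Since $J$ is natural, our identification therefore turns each edge of the pentagon and the hexagons for the modules $GY_k$ into $G$ of the same edge in $\kat$. So these diagrams commute. This says that (\ref{pent})--(\ref{hexb}) hold on the $\boxtimes$-product at the initial vertex.

On the null space at that vertex both sides vanish. Indeed, by (\ref{equiv}) each factor, with its flip, intertwines the iterated coproducts and so maps null space to null space. Moreover each side contains a factor which kills the null space: $\Delta$ applied to a leg of $\phi$ or $R$, or, on the right of (\ref{hexa}) and (\ref{hexb}), the last factor. The uniqueness in (N) now gives (\ref{pent})--(\ref{hexb}).

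Finally, $(G,J)$ respects associators and braidings by the definition of $\phi$ and $R$.
\end{pf}

\begin{theo}\label{main}
Every rational semisimple rigid braided tensor category $\kat$ is equivalent, as a braided tensor category, to $\Rep(H)$ for a finite dimensional semisimple quasitriangular weak quasi Hopf algebra $H$. One can arrange that $H,\Delta,\epsilon,S$ depend only on the fusion rules, that $S^2=\id$, and that $\alpha,\beta$ are central.
\end{theo}
\begin{pf}
Take $H,\Delta,\epsilon,S$ as in lemma \ref{construction}. The functor
\[
G(X):=\bigoplus_i\Mor(X_i,X)\otimes V_i
\]
sends $X_i$ to $V_i$. It is an equivalence $\kat\to\Rep(H)$, because on both sides every object is a finite sum of these objects and the morphism spaces between them are $\delta_{ij}\KK$.

By lemma \ref{construction} there are isomorphisms $V_i\boxtimes V_j\to G(X_i\otimes X_j)$. Choose any, taking the identity if $i$ or $j$ is $0$. Lemma \ref{schur} extends them to a natural isomorphism $J$, and its uniqueness part gives $J_{1,X}=J_{X,1}=\id$. It also gives (N), since $H^{\otimes m}=\prod\End(V_{i_1}\otimes\dots\otimes V_{i_m})$. Hence lemma \ref{transport} provides $\phi$ and $R$, and $(G,J)$ is a braided tensor equivalence.

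A tensor functor preserves the duality equations. They therefore hold for the module maps
\[
G(\ev_{X_i})J:V_\hi\boxtimes V_i\to\KK,\qquad J^{-1}G(\coev_{X_i}):\KK\to V_i\boxtimes V_\hi .
\]
By (\ref{once}) the trivial module occurs once in each of these products, and $b$ and $t$ are nonzero invariants. So the two maps are $\alpha_ib$ and $\beta_it$ for scalars $\alpha_i,\beta_i$, which are nonzero by the duality equations. The elements $\alpha:=(\alpha_i)_i$ and $\beta:=(\beta_i)_i$ of $H$ are central and invertible. Lemma \ref{matrix}, with $M=V_i$ and $M'=V_\hi$, gives (\ref{anti}) and (\ref{zig}) on every $V_i$, hence in $H$.
\end{pf}

Further structure on $\kat$ is carried over in the same manner. A {\bf ribbon structure} is a natural automorphism $\sigma$ of the identity functor with $\sigma_{X^\ast}=\sigma_X^\ast$ and $\Psi_{Y,X}\Psi_{X,Y}\sigma_{X\otimes Y}=\sigma_X\otimes\sigma_Y$.

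\begin{cor}\label{extra}
{\rm(a)} A ribbon structure on $\kat$ gives a central invertible $v\in H$ with $\epsilon(v)=1$, $S(v)=v$ and $R_{21}R\,\Delta(v)=(v\otimes v)\Delta(1)$.

{\rm(b)} If $\kat$ is a $C^\ast$ tensor category with unitary braiding, one can arrange that $G$ and $\Delta$ commute with $\dagger$, that $J$ is unitary, and that $\phi^\dagger=\phi^{-1}$ and $R^\dagger=R^{-1}$.
\end{cor}
\begin{pf}
(a) By (N), $G(\sigma)$ is an invertible element $v$. It is central because it acts by module maps. The three identities are the images of $\sigma_1=\id$ and of the two ribbon axioms.

(b) Use the standard scalar product on $V_i$ and $\langle f,g\rangle=f^\dagger g$ on $\Mor(X_i,X)$. Then $G$ commutes with $\dagger$. Since $\ker b=t^\perp$, the identifications in lemma \ref{construction} can be taken unitary, and then $\Delta$ commutes with $\dagger$. Equivalent $\dagger$-representations are unitarily equivalent, so $J$ can be chosen unitary on irreducible objects. Lemma \ref{schur} gives $J^\dagger J=\id$ everywhere. Thus $\phi$ and $\tau R$ are unitaries extended by zero on the orthogonal complement.
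\end{pf}

\subsection{Reconstruction from a given functor}\label{given}

Lemmas \ref{matrix} and \ref{transport} also yield the generalization of Majid's theorem which \cite{Ha} uses as an intermediate step, and which is attributed there to a suggestion of Kerler. In this subsection $\kat$ need not be rational or semisimple.

A {\bf weak quasi tensor functor} is a functor $F:\kat\to\Vect$ to finite dimensional spaces with $F(1)=\KK$, with natural maps $c:FX\otimes FY\to F(X\otimes Y)$ having natural right inverses $c'$, and with a natural identification $F(X^\ast)=F(X)^\ast$. The maps $c$ are to be identities if $X$ or $Y$ is $1$. Put $H:=\Nat(F,F)$, and let $GX$ be $FX$ with its $H$-action.

As in \cite{Ha}, elements of $H^{\otimes m}$ are functions of $m$ objects. That is, we take (N) as the definition of $H^{\otimes m}$. Taking matrix entries in all legs but one leaves an element of $H$, so in each leg these operators preserve submodules and commute with module maps. We let $\Rep(H)$ consist of the modules isomorphic to subquotients of the $GX$. One applies $\Delta$, $\epsilon$ or $S$ to a leg by letting it act on a $\boxtimes$-product (extended by zero), on $\KK$, or by transposition from the dual. For rational semisimple $\kat$, lemma \ref{schur} shows that all these notions have their usual meaning.

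\begin{theo}\label{general}
The algebra $H=\Nat(F,F)$ is a quasitriangular weak quasi Hopf algebra, except that $\alpha,\beta$ need not be invertible. The lift $G:\kat\to\Rep(H)$ of $F$ is a braided tensor functor. It is an equivalence if $F$ is faithful and $\kat$ is semisimple, with any number of irreducible objects. If $c$ is invertible, $H$ is a quasi Hopf algebra, and if $(F,c)$ is a tensor functor, $H$ is a Hopf algebra.
\end{theo}
\begin{pf}
Put $\Delta(h)_{X,Y}:=c'h_{X\otimes Y}c$ and $\epsilon(h):=h_1$. Then (\ref{counit}) holds. Since $cc'=\id$, the map $\Delta$ is multiplicative, and $c$ restricts to a module isomorphism $J$ on the image of $\Delta(1)=c'c$. The proof of lemma \ref{transport} applies unchanged and gives $\phi$, $R$ and the tensor structure of $G$.

We have $F(f^\ast)=F(f)^T$, and $\ast$ is a contravariant equivalence. Hence $S(h)_X:=(h_{X^\ast})^T$ defines an antiautomorphism. In dual bases of $FX$ and $F(X^\ast)$ define matrices $\alpha_X,\beta_X$ by
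\[
F(\ev_X)c=b(1\otimes\alpha_X),\qquad c'F(\coev_X)=(\beta_X\otimes1)t .
\]
They are natural in $X$, because every $f:X\to Y$ satisfies
\[
\ev_X(f^\ast\otimes\id)=\ev_Y(\id\otimes f),\qquad(f\otimes\id)\coev_X=(\id\otimes f^\ast)\coev_Y .
\]
The two maps are invariant and satisfy the duality equations, as $(G,J)$ is a tensor functor. Lemma \ref{matrix} gives (\ref{anti}) and (\ref{zig}).

If $\kat$ is semisimple, then $H=\prod_i\End(FX_i)$ by lemma \ref{schur}, whose proof allows infinitely many $X_i$. For faithful $F$ all $FX_i$ are nonzero, and $G$ is an equivalence as in theorem \ref{main}. If $c$ is invertible, then $\Delta(1)=1\otimes1$. If $(F,c)$ is a tensor functor, then also $\phi=1$. In that case $\beta=\alpha^{-1}$ by (\ref{zig}), and $h\mapsto\alpha^{-1}S(h)\alpha$ is an ordinary antipode by (\ref{anti}).
\end{pf}

Corollary \ref{extra}(a) holds here with the same proof. The conclusions of (b) hold if $F$ is a $\dagger$-functor to Hilbert spaces and $c'=c^\dagger$, for then $\Delta$ commutes with $\dagger$ and $J$ is unitary. We do not treat the ultra weak algebras of \cite{Ha}, which play no part in the existence theorem.

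\begin{rem}\label{limits}\rm
Theorem \ref{general} has two reservations which are absent from \cite{Ha}. Both are needed.

First, let $\kat$ be semisimple and $\dim FX_i>1$. By lemma \ref{schur} we may alter $c$ and $c'$ by any automorphism of $F(X_i^\ast)\otimes FX_i$. This turns $F(\ev_{X_i})c$ into any nonzero bilinear form, for instance one of rank one. The element $\alpha$ is then singular.

Secondly, without semisimplicity $G$ need not be full. Let $\KK$ have characteristic $2$ and let $\kat=\Rep(\mathbb{Z}/4)$, with group algebra $\KK[x]/(x^4)$, where $1+x$ generates the group. Put $F(M):=\ker x^2/\mathrm{im}\,x^2$. This functor restricts to $\mathbb{Z}/2$ and discards the free summands, so it is a tensor functor. Let $M_k:=\KK[x]/(x^k)$. The maps $M_2\to M_1$, $1\mapsto1$, and $M_2\to M_3$, $1\mapsto x$, induce surjections with the same kernel $\KK x$. Hence $GM_1\cong GM_3\neq0$. But $F$ kills every morphism $M_1\to M_3$.
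\end{rem}

\subsection{Dependence on the choices}

The proof of theorem \ref{main} chooses $n$, the identifications in lemma \ref{construction}, and $J$. The first two choices can be made once for all categories with the same fusion rules. The third amounts to a twist in Drinfeld's sense, as does the choice of $c$ in \cite{Ha}.

\begin{rem}\rm
Let $\tilde J$ be another choice. By (N), the extension of $\tilde J^{-1}J$ by zero is an equivalence $T:\Delta\to\Delta$. Substituting $\tilde J=JT^{-1}$ in the definitions of $\phi$ and $R$ gives
\[
\tilde\phi=T_{12}\,(\Delta\otimes\id)(T)\,\phi\,(\id\otimes\Delta)(T^{-1})\,T_{23}^{-1},\qquad\tilde R=T_{21}RT^{-1}.
\]
\end{rem}

\small
\begin{thebibliography}{9}
\bibitem{CGP} S. Ciamprone, M. V. Giannone, C. Pinzari: Unitary coboundary weak quasi-Hopf algebras in the Kazhdan--Lusztig--Finkelberg theorem, arXiv:2101.10016
\bibitem{Dr} V. G. Drinfeld: Quasi-Hopf algebras, Leningrad Math. J. 1, 1419--1457 (1990)
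\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik: Tensor Categories, Amer. Math. Soc. 2015
\bibitem{FGV} J. Fuchs, A. Ganchev, P. Vecserny\'es: Towards a classification of rational Hopf algebras, arXiv:hep-th/9402153
\bibitem{Ha} R. H\"aring(-Oldenburg): Reconstruction of weak quasi Hopf algebras, J. Algebra 194, 14--35 (1997); we refer to the preprint arXiv:q-alg/9504001
\bibitem{MS} G. Mack, V. Schomerus: Quasi Hopf quantum symmetry in quantum theory, Nucl. Phys. B370, 185--230 (1992)
\bibitem{ML} S. Mac Lane: Categories for the Working Mathematician, 2nd ed., Springer 1998, Section XI.3
\bibitem{Ma} S. Majid: Tannaka--Krein theorem for quasi-Hopf algebras and other results, Contemp. Math. 134, 219--232 (1992)
\bibitem{Sch} V. Schomerus: Construction of field algebras with quantum symmetry from local observables, Comm. Math. Phys. 169, 193--236 (1995), arXiv:hep-th/9401042
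\end{thebibliography}

\end{document}
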